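\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Topological strong completeness of subframe interpretability logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\J}[1]{\mathbf{J#1}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\axP}{\mathbf{P}}
\newcommand{\axW}{\mathbf{W}}
\newcommand{\axR}{\mathbf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\RO}{\mathrm{RO}}
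\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for strong completeness, with respect to the bitopological semantics of Iwata and Kurahashi, of subframe extensions of $\IL$ with Horn axioms.
It decides the question for every combination of the principles $\M$, $\axP$, $\axW$, $\M_0$, $\axP_0$ and the two series $\axR_n$, $\axR^n$ of Goris and Joosten.
For example, $\mathbf{ILM}_0$, $\mathbf{ILW}^*$, $\mathbf{ILR}$ and $\mathbf{ILWR}$ are strongly complete, whereas $\mathbf{ILP}_0$ and $\mathbf{ILR}_2$ are incomplete.
For every combination we axiomatize the topological consequence relation.
We also prove that topological completeness and Veltman completeness are incomparable, which answers two problems of Iwata and Kurahashi.
\end{abstract}

\section{Introduction}

This paper addresses the question of which interpretability logics are strongly complete with respect to topological semantics.
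We answer it for a class of logics that includes all combinations of the usual principles of interpretability.

The provability logic $\GL$ is not strongly complete with respect to Kripke frames, but Shehtman \cite{She98} proved that it is strongly complete with respect to scattered spaces.
His theorem has since been refined to ordinal spaces \cite{AFD17} and to uncountable languages \cite{GSZ26}.
Iwata and Kurahashi \cite{IK21} introduced a bitopological semantics for the conservativity logic $\CL$ and its extensions, among them the interpretability logic $\IL$.
They extended Shehtman's ultrabouquet construction, and showed that topological completeness implies topological strong completeness.
Since every Visser frame is a bitopological space, they obtained the strong completeness of six logics known to be complete for Visser frames, namely, $\CL$, $\mathbf{CLM}$, $\IL$, $\mathbf{ILM}$, $\mathbf{ILP}$ and $\mathbf{ILW}$.
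They proposed the study of other logics as a further task, and we know of no later progress on it.

Most of the other logics come from the search for $\IL(\mathrm{All})$, the interpretability logic of all reasonable arithmetical theories.
This search produced the principles $\M_0$, $\axP_0$ and $\axR$, and then the two infinite series $\axR_n$ and $\axR^n$ of Goris and Joosten \cite{GJ11,GJ20}.
The logics $\mathbf{ILM}_0$ and $\mathbf{ILW}^*$ are complete for Veltman frames \cite{GJ08}, and $\mathbf{ILP}_0$ and $\mathbf{ILR}$ are complete for generalized Veltman frames \cite{MV20}.
These results do not transfer to spaces by way of Visser frames.
Indeed, we shall see that $\mathbf{ILM}_0$, $\mathbf{ILW}^*$ and $\mathbf{ILR}$ are incomplete for Visser frames.

All these principles are \textit{Horn formulas}, that is, formulas of the form
\[
	\bigwedge_{i<k} (\varphi_i \rhd \psi_i) \to (\varphi \rhd \psi).
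\]
The \textit{shift} of such a formula is obtained by adding a new variable as a disjunct to every $\psi_i$ and to $\psi$.
Our main theorem (Theorem \ref{Main}) states that a subframe logic axiomatized over $\IL$ by Horn formulas is topologically strongly complete if and only if it proves the shifts of its axioms.
The results of \cite{IK21} on $\IL$, $\mathbf{ILM}$, $\mathbf{ILP}$ and $\mathbf{ILW}$ are special cases; $\CL$ and $\mathbf{CLM}$ lie outside our scope.
For the principles above, we obtain a full classification (Theorem \ref{Class}), and in each incomplete case the shifts are exactly the missing axioms (Theorem \ref{Completion}).

The proof has two new ingredients.
The first is the finite model property of all subframe extensions of $\IL$ with respect to generalized Veltman frames.
Here we adapt the selection of maximal points in Fine's theorem on subframe logics \cite{Fin85}.
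The property was known for $\mathbf{ILM}_0$, $\mathbf{ILW}^*$, $\mathbf{ILP}_0$ and $\mathbf{ILR}$ by separate completeness and filtration arguments (see \cite{MV20} and the survey \cite{JMMV20}).
For $\mathbf{ILWR}$, which is studied in Mikec's thesis \cite{Mik21}, and for the two series, we have found no earlier completeness proof.
The second ingredient is a construction which turns a finite frame into a countable bitopological space.
It is in the spirit of the dissection of Euclidean spaces by McKinsey and Tarski \cite{MT44}.
For the passage from completeness to strong completeness, we use the ultrabouquets of \cite{IK21}.

Section \ref{Pre} collects the logics and their semantics.
In Section \ref{Sub}, we prove the finite model property and show that shifts are necessary.
In Section \ref{MT}, we construct the spaces and prove the main theorem.
Section \ref{App} contains the classification and the comparison with relational semantics.

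\section{Preliminaries}\label{Pre}

Formulas are built from countably many variables by $\bot$, $\to$ and $\rhd$.
The other Boolean connectives are defined as usual.
We let $\Box \varphi$ and $\Diamond \varphi$ abbreviate $\neg \varphi \rhd \bot$ and $\neg (\varphi \rhd \bot)$.
Taking $\Box$ and $\Diamond$ as primitive, as in \cite{IK21}, makes no difference, because the corresponding equivalences are provable in $\IL$.
The operator $\rhd$ binds more weakly than $\land$ and $\lor$, and more strongly than $\to$.

\subsection{Interpretability logics}

The axioms of $\IL$ are the tautologies, $\Box(p \to q) \to (\Box p \to \Box q)$, L\"ob's axiom $\Box(\Box p \to p) \to \Box p$, and the following:
\begin{description}
\item [$\J{1}$] $\Box (p \to q) \to p \rhd q$;
\item [$\J{2}$] $(p \rhd q) \land (q \rhd r) \to p \rhd r$;
\item [$\J{3}$] $(p \rhd r) \land (q \rhd r) \to p \lor q \rhd r$;
\item [$\J{4}$] $p \rhd q \to (\Diamond p \to \Diamond q)$;
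\item [$\J{5}$] $\Diamond p \rhd p$.
\end{description}
In this paper, a \textit{logic} is a set of formulas that contains these axioms and is closed under Modus Ponens, Necessitation and Substitution.
The least logic including $\Sigma$ is $\IL + \Sigma$.
We write $\Gamma \vdash_L \varphi$ if $\bigwedge \Gamma_0 \to \varphi \in L$ for some finite $\Gamma_0 \subseteq \Gamma$.
We consider the following principles:
\begin{description}
\item [$\M$] $p \rhd q \to p \land \Box r \rhd q \land \Box r$;
\item [$\axP$] $p \rhd q \to \Box(p \rhd q)$;
\item [$\axW$] $p \rhd q \to p \rhd q \land \Box \neg p$;
\item [$\M_0$] $p \rhd q \to \Diamond p \land \Box r \rhd q \land \Box r$;
\item [$\axP_0$] $p \rhd \Diamond q \to \Box (p \rhd q)$;
\item [$\axR$] $p \rhd q \to \neg(p \rhd \neg r) \rhd q \land \Box r$.
\end{description}
Names such as $\mathbf{ILWR}$ have the obvious meaning, and $\mathbf{ILW}^* = \IL + \{\axW, \M_0\}$.

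\begin{defn}[The series of Goris and Joosten \cite{GJ20}]
Let
\begin{align*}
	& \sX_0 := p_0 \rhd q_0, \qquad \sY_0 := \neg(p_0 \rhd \neg r_0), \qquad \sZ_0 := q_0 \land \Box r_0, \\
	& \sX_{n+1} := p_{n+1} \rhd q_{n+1} \land \sX_n, \\
	& \sY_{n+1} := \neg(p_{n+1} \rhd \neg r_{n+1}) \land (t_{n+1} \rhd \sY_n), \\
	& \sZ_{n+1} := q_{n+1} \land \sX_n \land \Box r_{n+1} \land (t_{n+1} \rhd p_n) \land (t_{n+1} \rhd \sZ_n), \\
	& \sU_0 := \neg(p_0 \rhd \neg r), \qquad \sU_{n+1} := \Diamond \sU_n \land (p_n \rhd p_{n+1}).
\end{align*}
\begin{itemize}
	\item $\axR_{2n}$ is the formula $\sX_n \to \sY_n \rhd \sZ_n$;
	\item $\axR_{2n+1}$ is obtained from $\axR_{2n}$ by adding the conjunct $t_0 \rhd \Diamond p$ to $\sY_0$ and the conjunct $t_0 \rhd p$ to $\sZ_0$;
	\item For $n \geq 1$, $\axR^n$ is the formula $p_n \rhd q \to \sU_n \rhd q \land \Box r$.
\end{itemize}
\end{defn}

We identify $\axR_0$ with $\axR$.
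Let $\Pi$ be the set consisting of $\M$, $\axP$, $\axW$, $\M_0$, $\axP_0$, all $\axR_n$ and all $\axR^n$, and let $\IL_\infty := \IL + (\Pi \setminus \{\M, \axP\})$.

\begin{fact}[See Goris and Joosten \cite{GJ11,GJ20}]\label{GJ}
We have $\M_0, \axP_0 \in \mathbf{ILR}$ and $\axR_n \in \mathbf{ILR}_{n+1}$.
Moreover, $\IL_\infty \subseteq \IL(\mathrm{All}) \subseteq \mathbf{ILM} \cap \mathbf{ILP}$.
\qed
\end{fact}

\subsection{Relational semantics}

A \textit{Veltman frame} $\langle W, R, \{S_w\}_{w \in W} \rangle$ consists of a transitive and conversely well-founded relation $R$ on a non-empty set $W$, and of preorders $S_w$ on $R(w) := \{y \mid wRy\}$ such that $wRyRz$ implies $y S_w z$.
Here $w \Vdash \varphi \rhd \psi$ means that for each $y \in R(w)$ forcing $\varphi$, some point of $S_w(y)$ forces $\psi$.
In a \textit{Visser frame} $\langle W, R, S \rangle$, the relations $S_w$ are the restrictions of a single preorder $S$ on $W$.
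We mainly use the following structures.

\begin{defn}[Finite frames]
A \textit{finite frame} is a pair $F = \langle W, \{\cO_w\}_{w \in W} \rangle$, where $W$ is a non-empty finite set, each $\cO_w$ is a family of subsets of $W$, and the sets $R(w) := \bigcup \cO_w$ satisfy the following conditions:
\begin{description}
	\item [(F1)] $w \notin R(w)$;
	\item [(F2)] If $y \in O \in \cO_w$, then $R(y) \subseteq O$.
\end{description}
Here $w \Vdash \varphi \rhd \psi$ means that every $O \in \cO_w$ containing a point which forces $\varphi$ also contains a point which forces $\psi$.
\end{defn}

The relation $y \in R(w)$ is a strict partial order, $\Box$ has its usual meaning for this relation, and $\IL$ is valid in every finite frame.
A point $w$ with $R(w) = \varnothing$ is called a \textit{dead end}.
Finite frames are a presentation of Verbrugge's finite generalized Veltman frames (see \cite{JMMV20}): for $y \in R(w)$ and $V \subseteq R(w)$, put $y S_w V$ if $V$ meets every $O \in \cO_w$ containing $y$.

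\subsection{Topological semantics}

A \textit{bitopological space} is a triple $\langle X, \tau^0, \tau^1 \rangle$, where $\tau^0$ and $\tau^1$ are topologies on a non-empty set $X$.
Let $d(A)$ be the set of $\tau^0$-limit points of $A$.

\begin{defn}[Iwata and Kurahashi \cite{IK21}]
For $A, B \subseteq X$, let
\[
	e(A, B) := \{x \in X \mid \forall U \in \tau^1 [x \in d(A \cap U) \Rightarrow x \in d(B \cap U)]\}.
\]
\begin{itemize}
	\item A \textit{valuation} $v$ maps formulas to subsets of $X$, respects the Boolean operations, and satisfies $v(\varphi \rhd \psi) = e(v(\varphi), v(\psi))$. Thus $v(\Diamond \varphi) = d(v(\varphi))$.
	\item An \textit{$L$-space} is a bitopological space in which every member of $L$ is \textit{valid}, that is, has the value $X$ under every valuation.
	\item $\Gamma \models_L^T \varphi$ means that $\bigcap_{\psi \in \Gamma} v(\psi) \subseteq v(\varphi)$ for every valuation $v$ on an $L$-space.
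	\item $L$ is \textit{topologically strongly complete} if $\Gamma \models_L^T \varphi$ always implies $\Gamma \vdash_L \varphi$, and is \textit{topologically complete} if this holds for $\Gamma = \varnothing$.
\end{itemize}
\end{defn}

We cite \cite{IK21} by the numbering of its arXiv version.

\begin{fact}[{\cite[Corollary 3.5 and Theorem 5.1]{IK21}}]\label{ILspace}
A bitopological space is an $\IL$-space if and only if $\tau^0$ is scattered and $\J{5}$ is valid.
In an $\IL$-space, $d(d(A)) \subseteq d(A)$ for all $A$, and $d(U \cap d(X \setminus U)) = \varnothing$ for all $U \in \tau^1$.
\qed
\end{fact}

\begin{fact}[Ultrabouquets {\cite[Definition 4.2, Lemma 4.8 and Theorem 4.12]{IK21}}]\label{UB}
For each $n \in \mathbb{N}$, let $v_n$ be a valuation on an $L$-space $X_n$, and let $x_n \in X_n$.
Then there are an $L$-space $X$, a valuation $v$ and $x_\ast \in X$ such that $x_\ast \in v(\varphi)$ whenever $x_n \in v_n(\varphi)$ for all but finitely many $n$.
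The set $X$ is the disjoint union of the $X_n$ with the points $x_n$ identified, and its second topology is the quotient topology.
\qed
\end{fact}

A topology is a \textit{partition topology} if all its open sets are closed.
In Fact \ref{UB}, if all $X_n$ are countable and their second topologies are partition topologies, then the same is true of $X$.

\section{Subframe logics and shifts}\label{Sub}

\subsection{Relativization}

\begin{defn}[Subframe logics]
The \textit{relativization} $\varphi^\xi$ of $\varphi$ to a formula $\xi$ is defined by $p^\xi := p$, $\bot^\xi := \bot$, $(\varphi \to \psi)^\xi := \varphi^\xi \to \psi^\xi$ and
\[
	(\varphi \rhd \psi)^\xi := \xi \land \varphi^\xi \rhd \xi \land \psi^\xi.
\]
A logic $L$ is a \textit{subframe logic} if $\xi \to \varphi^\xi \in L$ for all $\varphi \in L$ and all $\xi$.
\end{defn}

\begin{lem}\label{Rel}
Let $L$ be a logic.
Let $L[\xi]$ be the set of all $\varphi$ such that $\xi \to \psi^\xi \in L$ for every substitution instance $\psi$ of $\varphi$.
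Then $L[\xi]$ is a logic.
\end{lem}
\begin{proof}
Closure under Modus Ponens and Substitution is clear.
Since $(\Box \psi)^\xi$ is equivalent to $\Box(\xi \to \psi^\xi)$, the set is closed under Necessitation and contains the distribution axiom.
L\"ob's axiom for $\psi$ relativizes to an equivalent of L\"ob's axiom for $\xi \to \psi^\xi$.
The relativization of an instance of $\J{1}$--$\J{5}$ follows from the instance of the same axiom in which each argument $\psi$ is replaced by $\xi \land \psi^\xi$.
\end{proof}

We give a syntactic test for being a subframe logic.
Occurrences of subformulas are called positive or negative in the usual way, where the left arguments of $\to$ and $\rhd$ reverse polarity.

\begin{defn}[Guarded formulas]
The \textit{guard} of an occurrence of $\varphi \rhd \psi$ is $\psi$ if the occurrence is positive, and is $\varphi$ if it is negative.
A formula is \textit{guarded} if there is a truth assignment $\varepsilon$ to the variables which makes all its guards false, whatever truth values are given to the $\rhd$-formulas in them.
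\end{defn}

Every member of $\Pi$ is guarded.
Indeed, make $r$ and all $r_n$ true and all other variables false.
Each guard is $\bot$, $\neg r$ or $\neg r_n$, or is a false variable, or has a false variable as a conjunct.

\begin{prop}\label{Guard}
If every member of $\Sigma$ is guarded, then $\IL + \Sigma$ is a subframe logic.
\end{prop}
\begin{proof}
Let $L = \IL + \Sigma$, let $\alpha \in \Sigma$ be guarded by $\varepsilon$, and let $s$ be a new variable.
Let $\sigma$ substitute $s \land p$ for $p$ if $\varepsilon(p)$ is false, and $s \to p$ otherwise.
Then $\sigma \theta \to s$ is a tautology for each guard $\theta$.
We show by induction that $\IL$ proves $s \to (\sigma\theta \to \theta^s)$ for positive occurrences $\theta$ in $\alpha$, and $s \to (\theta^s \to \sigma\theta)$ for negative ones.

Only the case $\theta \equiv \varphi \rhd \psi$ needs an argument.
If it is positive, then $\IL$ proves $s \land \varphi^s \to \sigma\varphi$ and, since $\psi$ is a guard, $\sigma\psi \to s \land \psi^s$.
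If it is negative, then $\IL$ proves $\sigma\varphi \to s \land \varphi^s$, since $\varphi$ is a guard, and $s \land \psi^s \to \sigma\psi$.
In both cases the assertion follows by $\J{1}$ and $\J{2}$.

Hence $s \to \alpha^s \in L$.
By substitution, $\alpha \in L[\xi]$ for every $\xi$.
Lemma \ref{Rel} gives $L \subseteq L[\xi]$.
\end{proof}

\subsection{The finite model property}

The first step below follows Fine \cite{Fin85}.
The second is the analogue of Segerberg's local finiteness theorem for transitive logics of finite height \cite{Seg71}; a version for $\mathbf{ILM}$ appears in \cite{MS25}.

\begin{thm}[Finite model property]\label{FMP}
Let $L$ be a subframe logic and $\varphi \notin L$.
Then some finite frame validates $L$ and does not validate $\varphi$.
\end{thm}
\begin{proof}
\textit{Step 1: bounding the height.}
Let $D$ consist of $\neg \varphi$ and the subformulas of $\varphi$, let $n := |D|$, and let $\xi := \bigvee_{\theta \in D} (\theta \land \Box \neg \theta)$.
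By L\"ob's axiom and $\J{5}$, $\IL$ proves $\theta \rhd \theta \land \Box \neg \theta$, and hence $\theta \rhd \xi \land \theta$, for $\theta \in D$.
By induction, $\IL$ therefore proves $\theta^\xi \leftrightarrow \theta$ for every subformula $\theta$ of $\varphi$.
If $\xi \to \varphi \in L$, then $\Box \varphi \to \varphi \in L$ because $\neg \varphi \in D$, and so $\varphi \in L$ by L\"ob's axiom.
Thus $\varphi \notin L[\xi]$, while $L \subseteq L[\xi]$.

The formula $\xi \land \neg (\Box^n \bot)^\xi$ is equivalent to $\xi \land \Diamond(\xi \land \Diamond(\cdots \land \Diamond \xi))$ with $n+1$ occurrences of $\xi$.
When the disjunctions are expanded, each disjunct contains some $\theta \land \Box \neg \theta$ twice, and so is refutable in $\GL$.
Therefore $\Box^n \bot \in L[\xi]$.

\textit{Step 2: a finite algebra.}
Consider only formulas in the variables of $\varphi$.
Write $\psi \sim_k \psi'$ if $\Box^k \bot \to (\psi \leftrightarrow \psi') \in \IL$.
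The relation $\sim_0$ has one class.
If $\psi \sim_k \psi'$ and $\chi \sim_k \chi'$, then $(\psi \rhd \chi) \sim_{k+1} (\psi' \rhd \chi')$ by Necessitation, $\J{1}$ and $\J{2}$.
Every formula is a Boolean combination of variables and $\rhd$-formulas, so each $\sim_k$ has finitely many classes.
Hence the Lindenbaum algebra of $L[\xi]$ in these variables is finite.
It validates $L$ and refutes $\varphi$.
We identify it with $\mathcal{P}(W)$ for a finite set $W$, equipped with a binary operation $\rhd$.

\textit{Step 3: the frame.}
For $w \in W$ and $B \subseteq W$, let
\[
	O_w(B) := \{y \in W \mid w \notin \{y\} \rhd B\}, \qquad \cO_w := \{O_w(B) \mid B \subseteq W\}.
\]
By $\J{1}$--$\J{3}$, $w \in A \rhd B$ if and only if $O_w(B) \cap A = \varnothing$.
Suppose $w \in A \rhd B$.
If $O_w(C)$ misses $B$, then $w \in B \rhd C$, so $w \in A \rhd C$, and $O_w(C)$ misses $A$.
Conversely, $O_w(B)$ misses $B$, and it meets $A$ if $w \notin A \rhd B$.
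Thus the operation $\rhd$ is the one determined by the families $\cO_w$.

We have $R(w) = O_w(\varnothing) = \{y \mid w \in \Diamond\{y\}\}$.
L\"ob's axiom gives $\Diamond \{w\} \subseteq \Diamond(\{w\} \setminus \Diamond\{w\})$, which implies (F1).
If $z \in R(y)$, then $\{y\} \subseteq \Diamond\{z\}$, and so $\{y\} \rhd \{z\} = W$ by $\J{5}$.
By $\J{2}$, $y \in O_w(B)$ then implies $z \in O_w(B)$.
This is (F2).
\end{proof}

In particular, $\IL + \Sigma$ has the finite model property for every $\Sigma \subseteq \Pi$, and is decidable if $\Sigma$ is finite.

\subsection{Shifts}

\begin{defn}[Horn formulas and shifts]\label{Horn}
A \textit{Horn formula} is a formula $\alpha$ of the form $\bigwedge_{i<k} (\varphi_i \rhd \psi_i) \to \varphi \rhd \psi$, where $k \geq 0$ and $\varphi_i, \psi_i, \varphi, \psi$ are arbitrary formulas.
Its \textit{shift} is
\[
	\alpha^\sharp := \bigwedge_{i<k} (\varphi_i \rhd \psi_i \lor s) \to \varphi \rhd \psi \lor s,
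\]
where the variable $s$ does not occur in $\alpha$.
Let $\Sigma^\sharp := \{\alpha^\sharp \mid \alpha \in \Sigma\}$.
\end{defn}

Every member of $\Pi$ is a Horn formula, because $\Box \theta$ stands for $\neg \theta \rhd \bot$.
Substituting $\bot$ for $s$ shows that $\alpha \in \IL + \alpha^\sharp$.

\begin{thm}\label{Sound}
Let $L$ be a subframe logic and let $\alpha \in L$ be a Horn formula.
Then $\alpha^\sharp$ is valid in every $L$-space, and in every Veltman frame validating $L$.
\end{thm}
\begin{proof}
Let $\alpha$ be as in Definition \ref{Horn}.
Suppose that $x \notin v(\alpha^\sharp)$ in an $L$-space.
Then $x \in e(v(\varphi_i), v(\psi_i) \cup v(s))$ for all $i$, and there is $U \in \tau^1$ such that
\begin{equation}\label{eqU}
	x \in d(U \cap v(\varphi)), \qquad x \notin d(U \cap v(\psi)), \qquad x \notin d(U \cap v(s)).
\end{equation}
Let $v'(s) := U \cup \{x\}$, and let $v'$ agree with $v$ on the other variables.
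We show $x \notin v'(s \to \alpha^s)$, which contradicts $s \to \alpha^s \in L$.
Notice that whether $y \in e(A, B)$ is unaffected if $A$ or $B$ is changed on a set of which $y$ is not a $\tau^0$-limit point.

Let $N := U \cap d(X \setminus U)$.
By Fact \ref{ILspace}, $d(N) = \varnothing$.
So no point of $U \setminus N$ is a limit point of $(X \setminus U) \cup N$.
By induction, it follows that $v'(\theta^s)$ and $v(\theta)$ agree on $U \setminus N$ for every $\theta$ not containing $s$.
Thus $v'(s \land \theta^s)$ and $U \cap v(\theta)$ differ only on $N \cup \{x\}$.
Since $x \notin d(N \cup \{x\})$, we obtain
\[
	x \in v'((\theta \rhd \theta')^s) \iff x \in e(U \cap v(\theta), U \cap v(\theta'))
\]
for $\theta, \theta'$ not containing $s$.
By (\ref{eqU}), $x \notin v'((\varphi \rhd \psi)^s)$.
On the other hand, $x \in e(U \cap v(\varphi_i), U \cap (v(\psi_i) \cup v(s)))$, because $\tau^1$ is closed under intersection with $U$.
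By (\ref{eqU}), $v(s)$ may be omitted here.
Hence $x \in v'((\varphi_i \rhd \psi_i)^s)$ for all $i$, as required.

Suppose next that $\alpha^\sharp$ fails at a point $w$ of a Veltman model.
Choose $y \in R(w)$ forcing $\varphi$ such that no point of $S_w(y)$ forces $\psi \lor s$.
Redefine $s$ to be true exactly on $\{w\} \cup S_w(y)$.
The set $S_w(y)$ is closed under $R$, so $\theta^s$ and $\theta$ agree on it for $\theta$ not containing $s$.
It is also closed under $S_w$, so $w$ forces each $(\varphi_i \rhd \psi_i)^s$ and does not force $(\varphi \rhd \psi)^s$.
Again $s \to \alpha^s$ fails.
\end{proof}

\section{Topological strong completeness}\label{MT}

In this section, we prove that the shifts are also sufficient.
We replace each point of a finite frame by a copy of a rational space.
The second topology only identifies corresponding points of the copies.
The first topology is arranged so that, for each $O \in \cO_w$, a point of the $w$-th copy can be approached along a set on which only the copies indexed by $O$ have that point as a limit.

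\subsection{The bitopological space of a finite frame}

Throughout this subsection, we fix a finite frame $F = \langle W, \{\cO_w\}_{w \in W} \rangle$.
Let $E := \mathbb{R}^W \times \mathbb{R}$ with the Euclidean metric, and let $Q := \mathbb{Q}^W \times \mathbb{Q}$.
The last coordinate of a point of $E$ is called its \textit{height}.
Let $\cl$ denote closure in $E$, and let $\RO$ be the complete Boolean algebra of regular open subsets of $E$.
Its meet is $\cap$, and we write $\lor$ and $-$ for its join and difference.
Recall that $\cl(G \lor G') = \cl G \cup \cl G'$.

\begin{lem}\label{Rho}
There is a Boolean homomorphism $\rho : \mathcal{P}(Q) \to \RO$ satisfying the following conditions:
\begin{enumerate}
	\item $\rho(Y) = \varnothing$ for every finite $Y$;
	\item If $G_1, \ldots, G_m \in \RO$ and $Q \cap \bigcup_j G_j \subseteq Y \subseteq Q \cap \bigcup_j \cl G_j$, then $\rho(Y) = \bigvee_j G_j$.
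\end{enumerate}
\end{lem}
\begin{proof}
Consider the sets $Y \subseteq Q$ which differ from $Q \cap G$ by a nowhere dense subset of $E$ for some $G \in \RO$.
Since $Q$ is dense, $G$ is determined by $Y$.
Since boundaries of open sets are nowhere dense, these sets form a subalgebra of $\mathcal{P}(Q)$, and $Y \mapsto G$ is a homomorphism satisfying both clauses.
By Sikorski's theorem \cite{Sik48}, a homomorphism from a subalgebra into a complete Boolean algebra extends to the whole algebra.
\end{proof}

\begin{defn}[Large sets]
Let $O \subseteq W$.
\begin{itemize}
	\item An \textit{$O$-box of height $h$} is a set $\prod_{u \in W} I_u \times \{h\}$, where $I_u$ is a compact interval of positive length for $u \in O$, and is a singleton for $u \notin O$.
	\item A set $G \in \RO$ is \textit{$O$-large at $a \in Q$} if every neighborhood of $a$ includes an $O$-box which has the same height as $a$ and is included in $\cl G$.
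\end{itemize}
\end{defn}

\begin{lem}\label{Large}
Let $a \in Q$, $O \subseteq W$ and $G, G' \in \RO$.
\begin{enumerate}
	\item If $a \in G$, then $G$ is $O$-large at $a$. If $G$ is $O$-large at $a$, then $a \in \cl G$.
	\item $G \lor G'$ is $O$-large at $a$ if and only if $G$ or $G'$ is.
	\item If $G$ is $O$-large at $a$ and $O' \subseteq O$, then $G$ is $O'$-large at $a$.
	\item If $G$ is $O$-large at $a$, then some $G_0 \in \RO$ with $G_0 \subseteq G$ is $O$-large at $a$, and is not $O'$-large at $a$ for any $O' \nsubseteq O$.
\end{enumerate}
\end{lem}
\begin{proof}
Clauses 1 and 3 are immediate.
Every non-empty relatively open subset of an $O$-box includes an $O$-box.
So an $O$-box covered by two closed sets includes an $O$-box lying in one of them.
This gives Clause 2.

For Clause 4, let $H$ be the hyperplane of all points having the same height as $a$.
For each $n \geq 1$, choose an $O$-box $K_n \subseteq H \cap \cl G$ inside the ball of radius $1/n$ around $a$.
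Then $K := \{a\} \cup \bigcup_n K_n$ is compact.
Let $(k_j)_{j \geq 1}$ list a countable dense subset of $K$, each point infinitely often.
Since $G$ is open and $k_j \in \cl G$, there is a closed ball $D_j \subseteq G \setminus H$ of positive radius, all of whose points are within $1/j$ of $k_j$.
The closure of $\bigcup_j D_j$ is $K \cup \bigcup_j D_j$.
Let $G_0$ be the interior of this closure.
Then $G_0 \in \RO$, $G_0 \subseteq G$ and $H \cap \cl G_0 = K$.
So $G_0$ is $O$-large at $a$.
If $u \notin O$, then the $u$-th coordinate takes only countably many values on $K$.
Hence $K$ includes no $O'$-box with $u \in O'$.
\end{proof}

Let $X := Q \times W$.
For $A \subseteq X$, $u \in W$ and $O \subseteq W$, we put
\[
	A_u := \rho(\{a \in Q \mid (a, u) \in A\}), \qquad A_O := \bigvee_{u \in O} A_u,
\]
and
\[
	\delta(A) := \{(a, w) \in X \mid A_O \text{ is $O$-large at $a$ for some } O \in \cO_w\}.
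\]

\begin{lem}\label{Top}
There is a scattered topology $\tau^0$ on $X$ whose derived set operator is $\delta$.
\end{lem}
\begin{proof}
By Lemma \ref{Large}, $\delta(\varnothing) = \varnothing$ and $\delta(A \cup B) = \delta(A) \cup \delta(B)$.
By Lemmas \ref{Large}.1 and \ref{Rho}.2,
\[
	\delta(A)_w = \bigvee_{O \in \cO_w} A_O = A_{R(w)}.
\]
For $O \in \cO_w$, condition (F2) therefore gives $\delta(A)_O \subseteq A_O$.
Hence $\delta(\delta(A)) \subseteq \delta(A)$, and $A \mapsto A \cup \delta(A)$ is the closure operator of a topology $\tau^0$.
A point $x$ is in the closure of $A \setminus \{x\}$ if and only if $x \in \delta(A \setminus \{x\})$, and $\delta(A \setminus \{x\}) = \delta(A)$ by Lemma \ref{Rho}.1.
So $d = \delta$.

If $A \neq \varnothing$, choose $(a, w) \in A$ such that no point of $A$ has its second coordinate in $R(w)$.
Then $A_O = \varnothing$ for all $O \in \cO_w$, and so $(a, w) \notin \delta(A)$.
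Thus $\tau^0$ is scattered.
\end{proof}

\begin{defn}
Let $\tau^1 := \{Y \times W \mid Y \subseteq Q\}$ and $\fX(F) := \langle X, \tau^0, \tau^1 \rangle$.
\end{defn}

The space $\fX(F)$ is countable, and $\tau^1$ is a partition topology.
The next lemma computes the operation $e$.

\begin{lem}\label{Key}
For $A, B \subseteq X$ and $(a, w) \in X$, we have $(a, w) \notin e(A, B)$ if and only if $A_O - B_O$ is $O$-large at $a$ for some $O \in \cO_w$.
\end{lem}
\begin{proof}
If $U = Y \times W$ and $G = \rho(Y)$, then $(C \cap U)_O = C_O \cap G$ for all $C$ and $O$.

$(\Rightarrow)$:
Choose such a $U$ with $(a, w) \in \delta(A \cap U) \setminus \delta(B \cap U)$.
For some $O \in \cO_w$, the set $A_O \cap G$ is $O$-large at $a$, while $B_O \cap G$ is not.
Since $A_O \cap G \subseteq (A_O - B_O) \lor (B_O \cap G)$, Lemma \ref{Large}.2 shows that $A_O - B_O$ is $O$-large at $a$.

$(\Leftarrow)$:
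Apply Lemma \ref{Large}.4 to obtain $G_0 \subseteq A_O - B_O$, and let $U := (Q \cap G_0) \times W$.
Then $(A \cap U)_O = G_0$, so $(a, w) \in \delta(A \cap U)$.
Let $O' \in \cO_w$.
If $O' \subseteq O$, then $B_{O'} \cap G_0 = \varnothing$.
If $O' \nsubseteq O$, then $G_0$ is not $O'$-large at $a$.
In either case, $(B \cap U)_{O'} = B_{O'} \cap G_0$ is not $O'$-large at $a$.
Hence $(a, w) \notin \delta(B \cap U)$.
\end{proof}

\begin{lem}\label{Truth}
Let $v$ be a valuation on $\fX(F)$ and let $\fp$ be an ultrafilter of $\RO$.
Define a model on $F$ by $w \Vdash p :\iff v(p)_w \in \fp$.
Then, for all formulas $\varphi$,
\[
	w \Vdash \varphi \iff v(\varphi)_w \in \fp.
\]
Consequently, a set $O \subseteq W$ contains a point forcing $\varphi$ and no point forcing $\psi$ if and only if $v(\varphi)_O - v(\psi)_O \in \fp$.
\end{lem}
\begin{proof}
The last assertion follows from the displayed equivalence for $\varphi$ and $\psi$, since $O$ is finite.
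We prove the equivalence by induction.
The Boolean cases hold because $A \mapsto A_w$ is a Boolean homomorphism.
By Lemmas \ref{Key}, \ref{Large}.1 and \ref{Rho}.2,
\[
	(X \setminus v(\varphi \rhd \psi))_w = \bigvee_{O \in \cO_w} (v(\varphi)_O - v(\psi)_O).
\]
By the induction hypothesis, this join is in $\fp$ if and only if $w \nVdash \varphi \rhd \psi$.
\end{proof}

\begin{thm}[Transfer theorem]\label{Transfer}\leavevmode
\begin{enumerate}
	\item Every formula valid in $\fX(F)$ is valid in $F$.
	\item If $\alpha$ is a Horn formula and $\alpha^\sharp$ is valid in $F$, then $\alpha$ is valid in $\fX(F)$.
	\item $\fX(F)$ is an $\IL$-space.
\end{enumerate}
\end{thm}
\begin{proof}
1. Given a model on $F$, let $v(p) := Q \times \{w \mid w \Vdash p\}$.
For any $\fp$, the model of Lemma \ref{Truth} is the given one.
If $v(\varphi) = X$, then $v(\varphi)_w = E \in \fp$ for every $w$.

2. Let $\alpha$ be as in Definition \ref{Horn}, and suppose $(a, w) \notin v(\alpha)$.
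By Lemma \ref{Key}, there is $O \in \cO_w$ such that $G := v(\varphi)_O - v(\psi)_O$ is $O$-large at $a$.
For $i < k$ and $O' \in \cO_w$ with $O' \subseteq O$, let
\[
	G_{i, O'} := v(\varphi_i)_{O'} - v(\psi_i)_{O'}.
\]
Since $(a, w) \in v(\varphi_i \rhd \psi_i)$, this set is not $O'$-large at $a$.
By Lemma \ref{Large}.3, it is not $O$-large at $a$.
There are finitely many such sets, so by Lemma \ref{Large}.2 their join does not include $G$.
Choose an ultrafilter $\fp$ which contains $G$ and none of the $G_{i, O'}$.

Take the model of Lemma \ref{Truth}, and redefine $s$ to be true exactly on $W \setminus O$.
Let $O' \in \cO_w$ contain a point forcing $\varphi_i$.
If $O' \nsubseteq O$, then $O'$ contains a point forcing $s$.
If $O' \subseteq O$, then it contains a point forcing $\psi_i$, because $G_{i, O'} \notin \fp$.
So $w \Vdash \varphi_i \rhd \psi_i \lor s$ for all $i$.
Since $G \in \fp$, the set $O$ contains a point forcing $\varphi$ and no point forcing $\psi \lor s$.
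Therefore $w \nVdash \alpha^\sharp$.

3. The axiom $\J{5}$ is a Horn formula whose shift is provable in $\IL$.
Apply Clause 2, Lemma \ref{Top} and Fact \ref{ILspace}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{thm}[Main theorem]\label{Main}
Let $\Sigma$ be a set of Horn formulas such that $L = \IL + \Sigma$ is a subframe logic.
Then the following are equivalent:
\begin{enumerate}
	\item $\Sigma^\sharp \subseteq L$.
	\item Whenever $\Gamma \nvdash_L \varphi$, the set $\Gamma \cup \{\neg \varphi\}$ is satisfiable in a countable $L$-space whose second topology is a partition topology.
	\item $L$ is topologically strongly complete.
	\item $L$ is topologically complete.
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$:
Let $\{\gamma_n\}_{n \in \mathbb{N}}$ enumerate $\Gamma \cup \{\top\}$, and let $\chi_n := \bigwedge_{j \leq n} \gamma_j \to \varphi$.
Then $\chi_n \notin L$.
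By Theorem \ref{FMP}, some finite frame $F_n$ validates $L$ and does not validate $\chi_n$.
Since $F_n$ validates $\Sigma^\sharp$, Theorem \ref{Transfer} shows that $\fX(F_n)$ is an $L$-space in which $\chi_n$ is not valid.
Choose $v_n$ and $x_n$ with $x_n \notin v_n(\chi_n)$.
Each member of $\Gamma \cup \{\neg \varphi\}$ is true at all but finitely many $x_n$.
Fact \ref{UB} and the remark following it give the required space.

$(2 \Rightarrow 3)$ and $(3 \Rightarrow 4)$ are trivial, and $(4 \Rightarrow 1)$ follows from Theorem \ref{Sound}.
\end{proof}

\begin{thm}\label{Completion}
Let $\Sigma$ be any set of guarded Horn formulas.
Then, for all $\Gamma$ and $\varphi$,
\[
	\Gamma \models^T_{\IL + \Sigma} \varphi \iff \Gamma \vdash_{\IL + \Sigma^\sharp} \varphi.
\]
\end{thm}
\begin{proof}
By Proposition \ref{Guard} and Theorem \ref{Sound}, the logics $\IL + \Sigma$ and $\IL + \Sigma^\sharp$ have the same spaces.
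The shift of a guarded Horn formula is guarded, as we see by making $s$ false.
Thus $\IL + \Sigma^\sharp$ is a subframe logic.
The shift of $\alpha^\sharp$ is equivalent to the result of substituting $s \lor s'$ for $s$ in $\alpha^\sharp$.
So $\IL + \Sigma^\sharp$ is topologically strongly complete by Theorem \ref{Main}.
\end{proof}

\section{Topological investigations of the standard principles}\label{App}

In this section, we first decide which combinations of members of $\Pi$ prove their shifts.
We then compare topological completeness with relational completeness.

\subsection{The classification}

\begin{lem}\label{Shifts}\leavevmode
\begin{enumerate}
	\item If $\alpha$ is one of $\M$, $\axP$, $\axW$, $\M_0$, $\axR_0$, $\axR_1$ and $\axR^n$, then $\alpha^\sharp \in \IL + \alpha$.
	\item $\IL + \axP_0^\sharp = \mathbf{ILR}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Except for $\axP$, each of these has the form $\varphi' \rhd q \to \varphi \rhd q \land \theta$, where the variable $q$ does not occur in $\varphi'$, $\varphi$ or $\theta$.
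Its shift follows by substituting $q \lor s$ for $q$.
For $\axP$, reason in $\mathbf{ILP}$ and assume $p \rhd q \lor s$.
Then $\Box(p \rhd q \lor s)$, and hence $\Box(\neg(p \rhd q) \to \Diamond s)$.
By $\J{1}$, $\J{5}$ and $\J{2}$, we get $\neg(p \rhd q) \rhd s$.

2. The formula $\axP_0^\sharp$ is equivalent to $p \rhd \Diamond q \lor s \to \neg(p \rhd q) \rhd s$.
It follows from $\axR$ by substituting $\Diamond q \lor s$ for $q$ and $\neg q$ for $r$.
Conversely, $p \rhd q$ implies $p \rhd \Diamond \neg r \lor (q \land \Box r)$, and then $\axP_0^\sharp$ yields $\neg(p \rhd \neg r) \rhd q \land \Box r$.
\end{proof}

For the negative results we use two finite frames.
The principle $\axW$ is valid in a finite frame if the following condition holds:
\begin{itemize}
	\item [$(\ast)$] Whenever $f \in O \in \cO_w$ and $g \in R(f)$, some $O' \in \cO_w$ satisfies $g \in O' \subsetneq O$.
\end{itemize}
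Indeed, under $(\ast)$, if $O$ is minimal among the members of $\cO_w$ containing a point that forces $p$, then all points of $O$ force $\Box \neg p$.

The first frame is a variant of the countermodels with which Goris and Joosten \cite{GJ11} separated $\axR$ from $\axW$, $\M_0$ and $\axP_0$.

\begin{lem}\label{F1}
There is a finite frame $F_1$ which validates $\axW$, $\M_0$, $\axP_0$ and all $\axR^n$ with $n \geq 1$, but does not validate $\axR$.
\end{lem}
\begin{proof}
The points are $w, x, u$ and three dead ends $y, z, u'$.
Let
\begin{align*}
	& \cO_x := \{\{y\}, \{z\}\}, \qquad \cO_u := \{\{z\}\}, \\
	& \cO_w := \{\{x, y, u, z\}, \{y, u, z\}, \{y, u'\}, \{z\}\}.
\end{align*}
Condition $(\ast)$ holds.
Each $\axR^n$ is valid, because $\sU_n$ implies $\Diamond \Diamond \top$, which is false at every point other than $w$.
The principles $\axP_0$ and $\M_0$ need to be checked only at $w$.

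If $w \Vdash p \rhd \Diamond q$, then $p$ is false at $y$ and $z$, since $\{y, u'\}$ and $\{z\}$ consist of dead ends.
Hence $w \Vdash \Box(p \rhd q)$.
Suppose that $w \Vdash p \rhd q$ and that $O \in \cO_w$ contains a point forcing $\Diamond p \land \Box r$.
Then $z \in O$.
If $z \Vdash p$, then $z \Vdash q \land \Box r$.
Otherwise the point in question is $x$, and $y \Vdash p$.
Then all points of $O$ force $\Box r$, and one of them forces $q$.

Finally, let $p$ and $r$ be true only at $y$, and $q$ only at $u$ and $u'$.
Then $w \Vdash p \rhd q$ and $x \Vdash \neg(p \rhd \neg r)$, but no point of $\{x, y, u, z\}$ forces $q \land \Box r$.
\end{proof}

\begin{lem}\label{F2}
There is a finite frame $F_2$ which validates $\IL_\infty$ but does not validate $\axR_2^\sharp$.
\end{lem}
\begin{proof}
The points are $w, x, z, z', u', b$ and four dead ends $y, u, a, c$.
Let $B := \{u, a, b, c\}$, $A := B \cup \{y, u'\}$, and
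\begin{align*}
	& \cO_{u'} := \{\{a\}\}, \qquad \cO_b := \{\{c\}\}, \qquad \cO_z := \{B, \{c\}\}, \\
	& \cO_{z'} := \{B, \{a\}, \{c\}\}, \qquad \cO_x := \{A, \{a\}, \{c\}\}, \\
	& \cO_w := \{A \cup \{x, z\},\ B \cup \{y, z\},\ B \cup \{y, z'\}\} \cup \{\{g\} \cup R(g) \mid g \in A \setminus \{y\}\}.
\end{align*}
Condition $(\ast)$ holds, so $\axW$ is valid.
We shall use the following observation.
\begin{itemize}
	\item [$(\dagger)$] If $f \neq w$, $f' \in R(f)$ and $g \in R(f')$, then $g$ is a dead end, and $\{g\}$ belongs to both $\cO_f$ and $\cO_w$.
\end{itemize}

\textit{Validity of $\axR^n$.}
For $n \geq 2$, the formula $\sU_n$ is false at every point other than $w$, so $\axR^n$ is valid.
The principle $\axR^1$ needs to be checked only at $w$.
Suppose that $w \Vdash p_1 \rhd q$, $f \in O \in \cO_w$ and $f \Vdash \sU_1$.
Then there is $g$ as in $(\dagger)$ forcing $p_0$.
It forces $p_1$, and hence $q \land \Box r$.
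Also $g \in O$ by (F2).

\textit{Validity of $\axR_{2n}$ for $n \geq 1$.}
Notice that $\sY_j$ implies $\Diamond p_j$, and that a dead end forcing $q_j$ forces $\sZ_j$.
With $(\dagger)$, this shows that $\axR_{2n}$ is true at every point other than $w$.
Suppose that $w \Vdash \sX_n$, $f \in O \in \cO_w$ and $f \Vdash \sY_n$.
We find a point of $O$ forcing $\sZ_n$.
Choose $O' \in \cO_f$ on which $r_n$ is true and which contains a point $g$ forcing $p_n$.
Then $O' \subseteq O$.

Suppose first that some $f' \in O'$ forces $q_n \land \sX_{n-1}$.
By (F2), $f' \Vdash \Box r_n$.
By $(\dagger)$ and $f \Vdash t_n \rhd \sY_{n-1}$, no point of $R(f')$ forces $t_n$.
Hence $f' \Vdash \sZ_n$.

Suppose that there is no such $f'$.
Since $\{g\} \cup R(g) \subseteq O'$ and $w \Vdash \sX_n$, this set is not in $\cO_w$.
So $g = y$, $f = x$, $O' = A$ and $z \in O$.
Applying $w \Vdash \sX_n$ to $B \cup \{y, z\}$ and $B \cup \{y, z'\}$, we see that both $z$ and $z'$ force $q_n \land \sX_{n-1}$.
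Also $z \Vdash \Box r_n$, and $c \nVdash t_n$ because $\{c\} \in \cO_x$.
If $t_n$ is false throughout $B$, then $z \Vdash \sZ_n$.
Otherwise some point of $A$ forces $\sY_{n-1}$.
It is $u'$ or $b$, so $a$ or $c$ forces $p_{n-1}$.
Since $\{a\}, \{c\} \in \cO_{z'}$ and $z' \Vdash \sX_{n-1}$, that dead end forces $q_{n-1}$, and hence $\sZ_{n-1}$.
It lies in $B$, so again $z \Vdash \sZ_n$.

By Fact \ref{GJ}, $F_2$ validates $\IL_\infty$.

\textit{Failure of $\axR_2^\sharp$.}
Let $r_1$ be true everywhere.
Let $p_1$, $q_1$, $t_1$, $p_0$, $q_0$, $r_0$ and $s$ be true only at $y$, $z$, $u$, $a$, $b$, $a$ and $z'$, respectively.
Then $z \Vdash \sX_0$, and so $w \Vdash p_1 \rhd (q_1 \land \sX_0) \lor s$.
Also $u' \Vdash \sY_0$, and so $x \Vdash \sY_1$.
But $\sZ_0$ is false everywhere, whence $z \nVdash t_1 \rhd \sZ_0$.
Thus no point of $A \cup \{x, z\}$ forces $\sZ_1 \lor s$.
\end{proof}

\begin{thm}[Classification]\label{Class}
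Let $\Sigma \subseteq \Pi$.
Then $\IL + \Sigma$ is topologically strongly complete in each of the following cases:
\begin{enumerate}
	\item $\Sigma$ contains $\M$ or $\axP$.
	\item $\Sigma$ contains no $\axR_n$ with $n \geq 2$, and if $\axP_0 \in \Sigma$, then $\Sigma$ contains $\axR_0$ or $\axR_1$.
\end{enumerate}
In all other cases it is topologically incomplete.
In every case, its topological consequence relation is $\vdash_{\IL + \Sigma^\sharp}$.
\end{thm}
\begin{proof}
The last assertion is an instance of Theorem \ref{Completion}.
By Fact \ref{GJ}, in Case 1 we may assume $\Sigma \subseteq \{\M, \axP\}$, and in Case 2 we may assume $\axP_0 \notin \Sigma$.
Then Lemma \ref{Shifts}.1, Proposition \ref{Guard} and Theorem \ref{Main} give strong completeness.

Suppose that neither case holds.
If $\Sigma$ contains some $\axR_n$ with $n \geq 2$, then $\mathbf{ILR}_2 \subseteq \IL + \Sigma \subseteq \IL_\infty$.
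So $\axR_2^\sharp$ is valid in all spaces for this logic by Theorem \ref{Sound}, and is unprovable in it by Lemma \ref{F2}.
Otherwise $\Sigma$ contains $\axP_0$ and no $\axR_n$.
Then $\axR$ is valid in all its spaces by Theorem \ref{Sound} and Lemma \ref{Shifts}.2, and is unprovable by Lemma \ref{F1}.
\end{proof}

In particular, $\mathbf{ILM}_0$, $\mathbf{ILW}^*$, $\mathbf{ILR}$, $\mathbf{ILWR}$ and $\mathbf{ILWR} + \{\axR^n \mid n \geq 1\}$ are topologically strongly complete.
The logic of all $\mathbf{ILP}_0$-spaces is exactly $\mathbf{ILR}$.

\subsection{Comparison with relational semantics}

The following proposition shows that the five complete logics just listed cannot be reached through Visser frames.

\begin{prop}\label{Visser}
Let $L \subseteq \IL_\infty$ be a logic.
If $\axR_2 \in L$, then $L$ is incomplete for Veltman frames.
If $\M_0 \in L$, then $L$ is incomplete for Visser frames.
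\end{prop}
\begin{proof}
By Lemma \ref{F2}, $\axR_2^\sharp \notin L$.
By Theorem \ref{Sound}, every Veltman frame validating $\axR_2$ validates $\axR_2^\sharp$.
So it remains to show that a Visser frame validating $\mathbf{ILM}_0$ validates $\axR_2$.
By \cite[Corollary 5.7]{IK21}, we may assume $R \subseteq S$, and so the frame is a Veltman frame.

Suppose $w R x R y S_w z R u$.
Let $p$, $q$ and $r$ be true exactly on $\{y\}$, $\{z\}$ and $R(x)$.
Then $\M_0$ at $w$ gives $x R u$.
Since $y S z S u$, we obtain $y S_x u$.
Moreover, $S_x \subseteq S_w$ and $S_z \subseteq S_w$.
Applying this argument three times, we find that
\[
	w R x R y \mathrel{S_w} z R u \mathrel{S_x} u' R a \mathrel{S_z} b R c
\]
yields $y S_x u$, $u S_z a$ and $a S_{u'} c$, each from the relevant initial part of the chain.
These three implications form the frame condition $\mathcal{F}_2$, which implies the validity of $\axR_2$ by \cite[Section 3.2]{GJ20}.
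\end{proof}

Iwata and Kurahashi asked whether some logic is Veltman complete but topologically incomplete, and whether some logic is topologically complete but Veltman incomplete \cite[Problems 6.1 and 6.2]{IK21}.
Both answers are affirmative.

\begin{thm}\label{Incomp}\leavevmode
\begin{enumerate}
	\item The logic $L_3$ of all Veltman frames in which every point has at most three $R$-successors is topologically incomplete.
	\item The logic $\IL + \Box \axP_0$ is topologically strongly complete, but is incomplete for Veltman frames.
\end{enumerate}
\end{thm}
\begin{proof}
1. Let
\[
	\beta := \neg(p \rhd q) \land \Diamond(\Diamond p \land (p \rhd q)) \land \Box(p \lor q \to \Box \bot \land \neg(p \land q)).
\]
Take the least Veltman frame on $\{w, x, y, z\}$ with $wRx$, $xRy$, $xRz$ and $y S_x z$.
If $p$ is true only at $y$ and $q$ only at $z$, then $w \Vdash \beta$.
So $\neg \beta \notin L_3$.

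Suppose that $x \in v(\beta)$ in an $L_3$-space.
Let $A := v(p)$, $B := v(q)$ and $C := d(A) \cap e(A, B)$, so that $x \in d(C)$.
Choose $U \in \tau^1$ with $x \in d(A \cap U) \setminus d(B \cap U)$.
The definition of $e$ gives $C \subseteq d(B)$ and $C \subseteq d(B \cap U) \cup d(A \setminus U)$.
By Fact \ref{ILspace}, $x \in d(B)$ and $x \in d(A \setminus U)$.
Thus $x$ is a limit point of each of $A \cap U$, $A \setminus U$, $B$ and $C$.
By the last conjunct of $\beta$, these four sets are pairwise disjoint in a punctured $\tau^0$-neighborhood of $x$.
This contradicts the validity of
\[
	\neg \bigwedge_{i<4} \Diamond \Bigl(p_i \land \bigwedge_{j < 4,\ j \neq i} \neg p_j \Bigr) \in L_3.
\]
Hence $\neg \beta$ is valid in all $L_3$-spaces.

2. The formula $\Box \axP_0$ is the guarded Horn formula $\neg \axP_0 \rhd \bot$, and it implies its shift.
So strong completeness follows from Theorem \ref{Completion}.
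If a Veltman frame validates $\Box \axP_0$, then $\axP_0$ is valid in the subframe generated by any point having an $R$-predecessor.
By Theorem \ref{Sound} and Lemma \ref{Shifts}.2, so is $\axR$.
Hence the frame validates $\Box \axR$.
On the other hand, add to $F_1$ a new point $w'$, and let the only member of $\cO_{w'}$ be the set of all old points.
The resulting finite frame validates $\Box \axP_0$ and does not validate $\Box \axR$.
\end{proof}

The logic $L_3$ is a subframe logic, since its defining class of frames is closed under restriction to non-empty subsets.
By Theorem \ref{Sound}, it contains the shifts of all its Horn theorems.
Thus the restriction to Horn axioms in Theorem \ref{Main} cannot be dropped.

\section{Concluding remarks}

For subframe logics with Horn axioms, we have reduced topological strong completeness to the provability of shifts, and we have settled this condition for all combinations of the principles in $\Pi$.
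Our criterion does not decide all extensions of $\IL$.
The logic $L_3$ shows that a further condition is needed even for subframe logics.

\begin{prob}
Which subframe logics with arbitrary axioms are topologically complete?
\end{prob}

The axiom $\J{5}$ is used in each of Theorems \ref{FMP}, \ref{Sound} and \ref{Transfer}.
So our arguments do not apply to logics that lack it.

\begin{prob}
Is there an analogue of Theorem \ref{Main} for extensions of $\CL$?
\end{prob}

By Lemma \ref{F2}, the formula $\axR_2^\sharp$ does not follow from $\axW$ and the two series.
It belongs to $\mathbf{ILM} \cap \mathbf{ILP}$ by Fact \ref{GJ} and Theorems \ref{Sound} and \ref{Class}.
An affirmative answer to the following problem would therefore show that $\IL(\mathrm{All})$ is strictly larger than $\IL_\infty$.

\begin{prob}
Do the shifts $\axR_n^\sharp$ belong to $\IL(\mathrm{All})$?
\end{prob}

\end{document}
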